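\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpbar}{\bar{\mathbb{F}}_p}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The Galois action on the homology of Fermat curves]
{A short proof of the formula for the Galois action on the relative homology of Fermat curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davis, Pries, Stojanoska and Wickelgren deduced from Anderson's theory a formula for the action of
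$G_{\Q(\zeta_p)}$ on the mod $p$ relative homology of the Fermat curve of degree $p$.
We give a short proof, valid for every odd prime $p$, which uses only general properties of \'etale homology.
It shows that the action is a single truncated exponential with coefficients in $\Fp$.
We also find the dimension of the invariants, and give a short proof of the same authors' description of the kernel
of the transgression.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Galois module structure of the mod $p$ homology of the Fermat curve.
Fix an odd prime $p$ and a primitive $p$th root of unity $\zeta\in\C$.
Put $K=\Q(\zeta)$ and $G_K=\Gal(\bar K/K)$, with $\bar K\subset \C$.
Let $U$ be the affine curve $x^p+y^p=1$ over $K$, and let $Y\subset U$ be the locus $xy=0$.
Write $\e_0$ and $\e_1$ for the automorphisms of $U$ that multiply $x$ and $y$, respectively, by $\zeta$.

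Anderson \cite{And87} showed that $H_1(U,Y;\Z/p)$ is free of rank one over
\[\Lambda_1=\Fp[\e_0,\e_1]/\langle \e_0^p-1,\e_1^p-1\rangle .\]
A generator is the class $\beta$ of the real path $t\mapsto(\sqrt[p]{t},\sqrt[p]{1-t})$ from $(0,1)$ to $(1,0)$.
Each $\sigma\in G_K$ commutes with $\e_0$ and $\e_1$, so it acts as multiplication by a unit $B_\sigma\in\Lambda_1$.

Davis, Pries, Stojanoska and Wickelgren \cite{DPSW18} expressed $B_\sigma$ through the Kummer characters
$c_i=c_i(\sigma)\in\Fp$, which are defined by
\[\sigma\sqrt[p]{\zeta}=\zeta^{c_0}\sqrt[p]{\zeta},\qquad
\sigma\sqrt[p]{1-\zeta^{-i}}=\zeta^{c_i}\sqrt[p]{1-\zeta^{-i}}\quad(1\le i\le p-1).\]
Since $1-\zeta^{-i}=-\zeta^{-i}(1-\zeta^{i})$, these satisfy
\begin{equation}\label{Eci}
c_i=c_{p-i}-ic_0\qquad(1\le i\le p-1).
\end{equation}
Let $L$ be the field generated over $K$ by the $p$th roots of the numbers $1-\zeta^{-i}$; this is the splitting field of
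$1-(1-x^p)^p$. Put $Q=\Gal(L/K)$ and $r=(p-1)/2$.
By \eqref{Eci}, the coordinates $(c_0,\dots,c_r)$ embed $Q$ in $\Fp^{r+1}$.
If $p$ satisfies Vandiver's conjecture, as is assumed in \cite{DPSW18}, this embedding is an isomorphism
\cite[Corollary 3.7]{DPSW16}. The formula for $B_\sigma$ does not depend on that fact.

Let $E_0(f)=\sum_{n=0}^{p-1}f^n/n!$, and let $E_1$ be the exponential defined by lifting to characteristic zero
(see Section~\ref{Sexp}).
Part (2) of the following result is the main theorem of \cite{DPSW18} (Theorems 1.1 and 3.5 there), without the
hypothesis on $p$.\footnote{We take the equation for $F$ from \cite[Proposition 3.4]{DPSW18}. In Theorem 1.1 there,
$\sum c_i$ is misprinted as $\sum c$.}
Part (1) is a simpler formula, which we have not found in the literature.

\begin{theorem}\label{Tmain}
Let $p$ be any odd prime and let $\sigma\in G_K$.
\begin{enumerate}
\item We have $B_\sigma=E_0(u_\sigma)$, where
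\[u_\sigma=-\sum_{i=1}^{p-1}\frac{c_i}{i}\,(1-\e_0^i)(1-\e_1^i).\]
In particular, $G_K$ acts on $H_1(U,Y;\Z/p)$ through $Q$.
\item Put $c=\sum_{i=1}^{p-1}c_i$, choose any $F\in\Fpbar$ with $F^p-F+c=0$, and put
\[\gamma(\e)=\sum_{i=1}^{p-1}\frac{c_i+c-F}{i}\,\e^i-\sum_{i=1}^{p-1}\frac{c_i}{i}.\]
Then
\[B_\sigma=\frac{E_0(\gamma(\e_0))\,E_0(\gamma(\e_1))}{E_0(\gamma(\e_0\e_1))}
=\frac{E_1(\gamma(\e_0)+\gamma(\e_1))}{E_0(\gamma(\e_0\e_1))}.\]
\end{enumerate}
\end{theorem}

The only earlier proof of (2) that we know of runs through three papers. Its steps are as follows, where for Anderson's
work we follow the account in \cite[Section 2]{DPSW16}.
\begin{itemize}
\item[(a)] The homology is free, and $B_\sigma$ is a symmetric $2$-cocycle \cite[Theorems 6 and 7]{And87}.
\item[(b)] Over $\Fpbar$ there is a factorization $B_\sigma=\Gamma_\sigma(\e_0)\Gamma_\sigma(\e_1)/\Gamma_\sigma(\e_0\e_1)$
\cite[Theorem 9]{And87}.
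\item[(c)] The form $\dlog\Gamma_\sigma$ is identified with a homology class of a punctured line \cite[Theorem 10]{And87}.
\item[(d)] That class is computed by mapping the punctured line to a torus \cite[Section 4]{DPSW16}.
\item[(e)] Finally $\Gamma_\sigma$ is recovered from $\dlog\Gamma_\sigma$, which leads to the equation for $F$
\cite[Section 3]{DPSW18}.
\end{itemize}

We keep step (a) and prove what is needed from it in Section~\ref{Sreview}.
We then differentiate the cocycle identity instead of solving it.
This gives a first order differential equation for $B_\sigma$ itself, whose coefficients are read off from explicit
cyclic covers of $U$. Steps (b), (c) and (d) are not needed.
The coefficient in the equation is divisible by $1-\e_1$, and $(1-\e_1)^p=0$, so the truncated exponential solves the
equation exactly. This proves (1). For (2), we check that the stated quotient solves the same equation.
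These arguments are in Section~\ref{Sexplicit}.
No result of \cite{And87,DPSW16,DPSW18} is assumed in the proof.

Several ingredients are old.
Lemmas~\ref{Lfree} and~\ref{Lcocycle} restate results of Anderson. We prove them with Pham's retraction \cite{Pha65} and with
the classical substitution that evaluates Dirichlet's integral over a triangle.
Lemma~\ref{Lkummer} is the counterpart of (c) and (d); Kummer characters arise from paths in a similar way in \cite{NW02}.
The check in part (2) is the calculation of \cite[Lemma 3.1 and Proposition 3.4]{DPSW18} run backwards.
Part (1) is a mod $p$ analogue of the formula of Anderson, Coleman and Ihara--Kaneko--Yukinari \cite{And89,Col89,IKY87},
which writes Ihara's power series \cite{Iha86} as the exponential of a series over $\Q_p$.
The idea of combining a functional equation with first order information also goes back to that work.

Section~\ref{Sinv} contains an application of (1). We answer \cite[Question 5.7]{DPSW18} affirmatively, and we show that the
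$Q$-invariants have dimension $3p-4$ when $p$ satisfies Vandiver's conjecture.

The paper \cite{DPSW18} has a second main result, which concerns group cohomology.
Let $1\to N\to G\to Q\to1$ be an extension of finite or profinite groups, where now $Q$ is any elementary abelian
$p$-group with basis $\tau_0,\dots,\tau_r$. Let $M$ be a discrete $G$-module with trivial $N$-action.
Choose lifts $s_j\in G$ of the $\tau_j$, and put
\[a_j=s_j^p,\qquad c_{j,k}=s_ks_js_k^{-1}s_j^{-1},\qquad N_{\tau_j}=1+\tau_j+\dots+\tau_j^{p-1}.\]

\begin{theorem}[{\cite[Theorem 1.2]{DPSW18}}]\label{Td2}
An equivariant homomorphism $\phi:N\to M$ is killed by the transgression $d_2:H^1(N,M)^Q\to H^2(Q,M)$ exactly when some
$m_0,\dots,m_r\in M$ satisfy
\[\phi(a_j)=-N_{\tau_j}m_j\quad\text{and}\quad \phi(c_{j,k})=(1-\tau_k)m_j-(1-\tau_j)m_k\]
for all $j$ and for all $j<k$, respectively.
\end{theorem}

The original proof compares two resolutions. Section~\ref{Sd2} gives a proof without resolutions, independent of the
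other sections.

\section{Review of the relative homology}\label{Sreview}

\subsection{Conventions}

For a variety $V$ over $K$ and a closed subvariety $Z$, let $H_n(V,Z)$ be the dual of the \'etale cohomology group
$H^n(V_{\bar K},Z_{\bar K};\Z/p)$. We use the following standard facts; see \cite{SGA4,Mil80}.
\begin{itemize}
\item[(H1)] (Comparison and K\"unneth theorems.) The group $H_n(V,Z)$ is the singular homology of $(V(\C),Z(\C))$ with
coefficients in $\Z/p$. The action of $G_K$ is compatible with $K$-morphisms of pairs, boundary maps and cross products.
\item[(H2)] (Torsors.) A $\Z/p$-torsor over $V$, together with a section $s$ over $Z_{\bar K}$, defines a linear form
$\lambda_s$ on $H_1(V,Z)$. Its value on a path from $a$ to $b$ is the element of $\Z/p$ that moves $s(b)$ to the endpoint
of the lift starting at $s(a)$. The group $G_K$ acts by transport of structure:
$\lambda_s(\sigma h)=\lambda_{\sigma^{-1}s\sigma}(h)$ for $h\in H_1(V,Z)$.
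\end{itemize}

\subsection{The Fermat curve and the Fermat surface}

For $n=1,2$, let $U_n$ be the affine variety $x_0^p+\dots+x_n^p=1$, and let $Y_n\subset U_n$ be the locus
$x_0\cdots x_n=0$. Thus $(U_1,Y_1)=(U,Y)$.
Let $\e_k$ multiply $x_k$ by $\zeta$, and let $\Lambda_n$ be the group ring over $\Fp$ of
$\langle\e_0,\dots,\e_n\rangle\cong\mu_p^{n+1}$.
The points of $U_n$ with non-negative real coordinates form an $n$-simplex $\Delta_n$ with boundary in $Y_n$.
Once oriented, it has a class $\beta_n\in H_n(U_n,Y_n)$, and we take $\beta_1=\beta$.

\begin{lemma}\label{Lfree}
The $\Lambda_n$-module $H_n(U_n,Y_n)$ is free with basis $\beta_n$.
\end{lemma}

\begin{proof}
Let $T\subset U_n(\C)$ be the set where every $x_k^p$ is real and non-negative.
It is the union of the $p^{n+1}$ translates of $\Delta_n$. These have disjoint interiors, and their boundaries make up
$T\cap Y_n$. So it suffices to deform $U_n(\C)$ onto $T$ while keeping zero coordinates zero.

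For $z\in\C$ and $0\le t\le1$, put $\rho_t(z)=(1-t)z^p+t\max(\re z^p,0)$.
This is non-zero if $z\ne0$ and $t<1$, so it has a unique $p$th root $h_t(z)$ that is continuous in $t$ with $h_0(z)=z$.
The function $h$ is jointly continuous: this follows from homotopy lifting where $\rho\neq0$, and from $|h|^p=|\rho|$ at the
zeros of $\rho$. It satisfies $h_t(z)=z$ whenever $z^p\ge0$.
For a point of $U_n(\C)$, the number $\sum_k\rho_t(x_k)$ is real and at least $1$.
Dividing $(h_t(x_0),\dots,h_t(x_n))$ by the positive $p$th root of this number gives the required deformation retraction.
\end{proof}

Now fix $\sigma\in G_K$ and write
\[B=B_\sigma=B(\e_0,\e_1)=\sum_{i,j\in\Z/p}b_{i,j}\,\e_0^i\e_1^j .\]

\begin{lemma}\label{Lcocycle}
We have $B(\e_0,1)=B(1,\e_1)=1$, and in $\Lambda_2$ we have
\begin{equation}\label{Ecocycle}
B(\e_0,\e_1)\,B(\e_0\e_1,\e_2)=B(\e_0,\e_2)\,B(\e_0\e_2,\e_1).
\end{equation}
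\end{lemma}

\begin{proof}
The points of $Y$ are $K$-rational, so $B\beta=\sigma\beta$ has the same boundary as $\beta$.
The boundary of $\e_0^i\e_1^j\beta$ is $[(\zeta^i,0)]-[(0,\zeta^j)]$, and the first claim follows.

Consider the $K$-morphism
\[\pi:U\times U\to U_2,\qquad ((x,y),(x',y'))\mapsto(xx',\,yx',\,y').\]
It maps $(Y\times U)\cup(U\times Y)$ into $Y_2$, and it maps the interior of $\Delta_1\times\Delta_1$ homeomorphically onto
the interior of $\Delta_2$. So $\pi_*(\beta\times\beta)=\beta_2$ for a suitable orientation.
The formula for $\pi$ then gives
\[\pi_*(f\beta\times g\beta)=f(\e_0,\e_1)\,g(\e_0\e_1,\e_2)\,\beta_2\qquad(f,g\in\Lambda_1).\]
By (H1), $\sigma\beta_2=\pi_*(B\beta\times B\beta)=C\beta_2$, where $C$ is the left side of \eqref{Ecocycle}.
Exchanging $x_1$ and $x_2$ commutes with $\sigma$ and sends $\beta_2$ to $-\beta_2$.
By Lemma~\ref{Lfree}, $C$ is therefore symmetric in $\e_1$ and $\e_2$, which is \eqref{Ecocycle}.
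\end{proof}

\section{The formula for the Galois action}\label{Sexplicit}

\subsection{A differential equation for $B$}

We first compute the derivative of $B$ along $\e_1=1$. The identity \eqref{Ecocycle} then gives a differential equation
in all of $\Lambda_1$.

\begin{lemma}\label{Lkummer}
If $1\le i\le p-1$, then $\sum_j j\,b_{i,j}=-c_i$.
\end{lemma}

\begin{proof}
Let $\tilde U$ be the curve with coordinates $(x,v,w)$ and equations
\[v^p=1-\zeta^{-i}x,\qquad w^p=\prod_{k\in\Z/p,\ k\ne i}(1-\zeta^{-k}x).\]
The right sides have product $1-x^p$, so $y=vw$ defines a map $\tilde U\to U$.
Let $1\in\Z/p$ act by $(v,w)\mapsto(\zeta v,\zeta^{-1}w)$.
Near each point of $U$, one of the two right sides is a unit, and $\tilde U$ is obtained by adjoining its $p$th root.
Thus $\tilde U$ is a $\Z/p$-torsor over $U$.

Define a section $s$ over $Y_{\bar K}$ as follows. Put $s(0,\zeta^j)=(0,1,\zeta^j)$, and let $s(\zeta^k,0)$ be the endpoint
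of the lift of $\e_0^k\beta$ that starts at $(0,1,1)$.
Multiplying the $w$-coordinate of this lift by $\zeta^j$ gives the lift of $\e_0^k\e_1^j\beta$ that starts at $s(0,\zeta^j)$.
If $k\neq i$, the endpoint has $w=0$, so it does not move.
If $k=i$, the endpoint has $v=0$, so it moves by $-j\in\Z/p$. Hence
\[\lambda_s(\sigma\beta)=\sum_{k,j}b_{k,j}\,\lambda_s(\e_0^k\e_1^j\beta)=-\sum_j j\,b_{i,j}.\]
On the other hand, $\sigma^{-1}$ fixes $s(0,1)$ and moves $s(1,0)=(1,\sqrt[p]{1-\zeta^{-i}},0)$ by $-c_i$.
By (H2), $\lambda_s(\sigma\beta)=\lambda_{\sigma^{-1}s\sigma}(\beta)=c_i$.
\end{proof}

Let $D$ be the derivation $\e_0\,\partial/\partial\e_0$ of $\bar\Lambda_1=\Lambda_1\otimes\Fpbar$.
Put $\Psi(\e)=\sum_{i=1}^{p-1}c_i\e^i$.

\begin{proposition}\label{Pode}
The element $B$ is the unique solution in $\bar\Lambda_1$ of
\begin{equation}\label{Eode}
DB=\bigl(\Psi(\e_0)-\Psi(\e_0\e_1)\bigr)B,\qquad B(1,\e_1)=1.
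\end{equation}
\end{proposition}

\begin{proof}
Put $P(\e)=\sum_{i,j}j\,b_{i,j}\e^i$. Differentiate \eqref{Ecocycle} with respect to $\e_2$ and set $\e_2=1$.
Since $B(\e_0,1)=1$, the result is
\[B\cdot P(\e_0\e_1)=P(\e_0)\cdot B+DB.\]
By Lemma~\ref{Lkummer}, $P+\Psi$ is constant, so $B$ satisfies \eqref{Eode}.

If $B'$ is another solution, then $D(B'/B)=0$. As $D$ multiplies $\e_0^i\e_1^j$ by $i$, the quotient $B'/B$ involves
only $\e_1$. Setting $\e_0=1$ shows that it equals $1$.
\end{proof}

\subsection{The two exponentials}\label{Sexp}

Since $(p-1)!=-1$ in $\Fp$, the chain rule gives
\begin{equation}\label{Echain}
DE_0(f)=E_0(f)\,Df+f^{p-1}Df .
\end{equation}

The map $E_1$ is needed only for the last expression in Theorem~\ref{Tmain}.
Put $y_k=\e_k-1$, so that $\bar\Lambda_1=\Fpbar[y_0,y_1]/\langle y_0^p,y_1^p\rangle$, and let $\mathbb W$ be the ring of Witt
vectors of $\Fpbar$. Lift $f\in\langle y_0,y_1\rangle$ to an element $\tilde f=y_0g_0+y_1g_1$ of
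$\mathbb W[y_0,y_1]/\langle y_0^p,y_1^p\rangle$. By definition, $E_1(f)$ is the reduction of $\exp(\tilde f)$ modulo $p$.
Both summands of $\tilde f$ have $p$th power zero, so $\exp(\tilde f)=E_0(y_0g_0)E_0(y_1g_1)$.
This is integral, and it is $1$ modulo $p$ when $p$ divides $g_0$ and $g_1$. Thus $E_1$ is well defined, and
\begin{equation}\label{EE1}
E_1(f_0+f_1)=E_0(f_0)E_0(f_1)\qquad(f_0\in y_0\bar\Lambda_1,\ f_1\in y_1\bar\Lambda_1).
\end{equation}

\subsection{$B$ from the differential equation}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Proposition~\ref{Pode}, it suffices to check that each formula satisfies \eqref{Eode}.

(1) The element $u=u_\sigma$ vanishes at $\e_0=1$, and
\[Du=\sum_{i=1}^{p-1}c_i\e_0^i(1-\e_1^i)=\Psi(\e_0)-\Psi(\e_0\e_1).\]
Both $u$ and $Du$ are divisible by $y_1$, so $u^{p-1}Du=0$. By \eqref{Echain}, $E_0(u)$ satisfies \eqref{Eode}.

(2) Write $\e$ for $\e_0$, and put $\Gamma(\e)=E_0(\gamma(\e))$.
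The element $\nu=\sum_{i=0}^{p-1}\e^i=(\e-1)^{p-1}$ satisfies $\nu f(\e)=\nu f(1)$ for all $f$.
Since $\sum_{i=1}^{p-1}1/i=0$, we have $\gamma(1)=0$ and $\Gamma(1)=1$. Since $c-F=-F^p$, we have
\[D\gamma=\Psi+F^p-F^p\nu,\qquad (D\gamma)(1)=c+F^p=F.\]
Thus $\gamma\equiv F\cdot(\e-1)$ modulo $(\e-1)^2$. It follows that $\gamma^{p-1}=F^{p-1}\nu$, and so
$\gamma^{p-1}D\gamma=F^p\nu=F^p\nu\,\Gamma$. Now \eqref{Echain} gives
\[D\Gamma/\Gamma=D\gamma+F^p\nu=\Psi+F^p.\]
Therefore $\Gamma(\e_0)\Gamma(\e_1)/\Gamma(\e_0\e_1)$ has logarithmic derivative $\Psi(\e_0)-\Psi(\e_0\e_1)$, and it equals $1$
at $\e_0=1$. So it satisfies \eqref{Eode}. The expression with $E_1$ follows from \eqref{EE1}.
\end{proof}

\begin{example}\label{Etau}
Suppose that $p$ satisfies Vandiver's conjecture, and let $\tau_0,\dots,\tau_r$ be the basis of $Q$ dual to
$c_0,\dots,c_r$. By \eqref{Eci},
\begin{align*}
u_{\tau_0}&=\sum_{i=r+1}^{p-1}(1-\e_0^i)(1-\e_1^i),\\
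u_{\tau_j}&=-\frac1j\,(1-\e_0^j)(1-\e_1^j)\bigl(1-(\e_0\e_1)^{-j}\bigr)\qquad(1\le j\le r).
\end{align*}
For $p=3$, applying $E_0$ gives
\[B_{\tau_0}=1+y_0y_1+2y_0y_1(y_0+y_1),\qquad B_{\tau_1}=1+2y_0y_1(y_0+y_1)+y_0^2y_1^2,\]
in agreement with \cite[Example 3.7]{DPSW18}.
\end{example}

\section{The dimension of the invariants}\label{Sinv}

Let $M=H_1(U,Y;\Z/p)\cong\Lambda_1$. In \cite[Question 5.7]{DPSW18} it is asked whether the kernel of $B_{\tau_j}-1$ on $M$
is the same for all $1\le j\le r$.

\begin{corollary}
Suppose that $p$ satisfies Vandiver's conjecture.
For $1\le j\le r$, the space $\Ker(B_{\tau_j}-1)$ is the annihilator of $\delta=y_0y_1(1-\e_0\e_1)$, and it has dimension
$3p-2$. Moreover, $\dim M^Q=3p-4$.
\end{corollary}

\begin{proof}
As $u_\sigma$ is nilpotent, $B_\sigma-1=E_0(u_\sigma)-1$ is a unit multiple of $u_\sigma$.
By Example~\ref{Etau}, $u_{\tau_j}$ is a unit multiple of $\delta$ for $j\geq1$.
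This identifies the kernels, and shows that $M^Q$ is the annihilator of $\langle\delta,u_{\tau_0}\rangle$.

The annihilator of an ideal of $\Lambda_1$ is its orthogonal complement for the non-degenerate form that sends $(f,g)$ to
the coefficient of $\e_0^0\e_1^0$ in $fg$. So we need only find the codimensions of $\langle\delta\rangle$ and
$\langle\delta,u_{\tau_0}\rangle$.
The ideal $I=\langle y_0y_1\rangle\cong\Lambda_1/\langle y_0^{p-1},y_1^{p-1}\rangle$ has codimension $2p-1$.
The map $y_0y_1h\mapsto h(\e_0,\e_0^{-1})$ identifies $I/\langle\delta\rangle$ with $\Fp[y_0]/\langle y_0^{p-1}\rangle$.
So $\langle\delta\rangle$ has codimension $3p-2$.

Write $u_{\tau_0}=y_0y_1h$ and substitute $\e_1=\e_0^{-1}$. In $\Fp[y_0]/\langle y_0^p\rangle$ this gives
\[-\e_0^{-1}y_0^2\,h(\e_0,\e_0^{-1})=\sum_{i=r+1}^{p-1}(2-\e_0^i-\e_0^{-i})=-y_0^{p-1}.\]
Thus $h(\e_0,\e_0^{-1})$ is a unit multiple of $y_0^{p-3}$, and $\langle\delta,u_{\tau_0}\rangle$ has codimension
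$(2p-1)+(p-3)=3p-4$.
\end{proof}

For $p=3,5,7$ this gives $\dim M^Q=5,11,17$, the values listed in \cite[Example 5.4]{DPSW18}.

\section{The kernel of the transgression}\label{Sd2}

We use the standard fact that the graphs of the $1$-cocycles $G\to M$ are exactly the complements of $M$ in $M\rtimes G$
\cite[IV.2]{Bro82}.

\begin{proof}[Proof of Theorem~\ref{Td2}]
By the inflation-restriction sequence, $d_2\phi=0$ if and only if $\phi$ extends to a $1$-cocycle on $G$.
(In the profinite case, such an extension is automatically continuous because $N$ is open.)
The graph $\Phi=\{(\phi(n),n)\mid n\in N\}$ is a normal subgroup of $M\rtimes G$, since $\phi$ is equivariant and $N$ acts
trivially. The cocycles extending $\phi$ correspond to the complements of $M$ that contain $\Phi$, hence to the splittings of
\[0\to M\to(M\rtimes G)/\Phi\to Q\to1.\]
A splitting exists exactly when the $\tau_j$ have commuting lifts with trivial $p$th powers.
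Every lift of $\tau_j$ is represented by $g_j=(-m_j,s_j)$ for some $m_j\in M$, and
\[g_j^p=(-N_{\tau_j}m_j,\ a_j),\qquad
g_kg_jg_k^{-1}g_j^{-1}=\bigl((1-\tau_k)m_j-(1-\tau_j)m_k,\ c_{j,k}\bigr).\]
The conditions in the theorem say precisely that these elements lie in $\Phi$.
\end{proof}

\end{document}
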